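\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\vu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}

\begin{document}

\title[Distribution of orbits at all scales]{Distribution of orbits on the plane and on the light cone, at all scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the rescaled orbits of a discrete group acting linearly on $\R^2$, or on the light cone of $\SO(n,1)$. For geometrically finite groups, we prove an asymptotic formula at all intermediate scales, under a condition on the orbit which is necessary and sufficient. For almost every orbit, we replace finite generation by finiteness of the Bowen--Margulis measure. We also show that the logarithmic averages, known to converge on surfaces with cusps when the critical exponent exceeds $2/3$, obey a stable law below this threshold.
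\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem and state of the art}
Let $\Gamma$ be a nonelementary discrete subgroup of $G=\SL(2,\R)$ containing $-I$, with critical exponent $\delta$ and limit set $\Lambda$. Fix a norm on matrices and a vector $\vu$ in $V=\R^2\setminus\{0\}$. For $f\in C_c(V)$ we want to estimate
$$N(f,T,\lambda)=\sum_{\gamma\in\Gamma,\ \|\gamma\|\le T}f(\gamma\vu/\lambda),$$
in particular when $\lambda=T^\alpha$ with $-1<\alpha<1$.

For lattices and $\alpha=0$, the answer is due to Ledrappier \cite{L} and Nogueira \cite{N}. Rescaled targets were considered by Maucourant and Weiss \cite{MW}. Maucourant and Schapira \cite{MS} treated finitely generated groups of infinite covolume. For convex-cocompact groups, they proved that $N\asymp T^{(1+\alpha)\delta}$ and that the logarithmic averages of the ratio converge almost surely. In the presence of cusps, their convergence theorem requires $\alpha=0$ and $\delta>2/3$. Tamam and Warren \cite{TW2} later obtained an equivalent of $N$ for $\alpha=0$, for Zariski dense geometrically finite subgroups of $\SO(n,1)$ acting on the light cone, with an error term under further assumptions.

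Three restrictions remain in these infinite volume results: $\alpha=0$ when there are cusps, finite generation, and $\delta>2/3$. We determine what happens without each of them.

We also work in all dimensions. Besides the plane, for which $n=2$, we allow $G=\SO^\circ(n,1)$ acting on the future light cone $V\subset\R^{n+1}$. In that case, $|\vv|$ and $\|\gamma\|$ denote the \emph{square roots} of the Euclidean norm and of the matrix norm, and $\lambda>0$ acts on $V$ as multiplication by $\lambda^2$. All formulas are then the same in both cases.

\subsection{Equidistribution of horospheres}
Let $X=\mathbb H^n$, with base point $o$, and let $(g^t)$ be the geodesic flow. We write $\Delta(z)=d(z,\Gamma o)$ for a point $z$, and likewise for a tangent vector based at $z$. Let $\Omega$ be the set of unit vectors with both endpoints in $\Lambda$. Let $B(w,R)$ be the ball of radius $R$ in the stable horosphere of $w$, let $\mu$ be the Patterson--Sullivan measure on horospheres, and put $\tau(w)=\mu(B(w,1))$. The Burger--Roblin measure $m^{BR}$ is normalized in \S\ref{s:PS}.

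\begin{thm}\label{t:horo}
Let $\Gamma$ be geometrically finite, $w_j\in\Omega$ and $R_j\to\infty$. The convergence
$$\frac1{R_j^\delta\,\tau(g^{\log R_j}w_j)}\int_{B(w_j,R_j)}F\,d\mathrm{Leb}\longrightarrow m^{BR}(F)$$
holds for all $F\in C_c(\Gamma\backslash T^1X)$ if and only if $R_j\,e^{-\Delta(g^{\log R_j}w_j)}\to\infty$.
\end{thm}

For a fixed vector with conical endpoint, the condition is automatic. One recovers the theorems of \cite[Thm.~1.1]{MS} and of Mohammadi and Oh \cite{MO}. In \cite{MS} the convergence is uniform only for convex-cocompact surfaces.

On surfaces, the quantity in our condition governs the error terms of Str\"ombergsson \cite{St} and Edwards \cite{E}, so its sufficiency for $n=2$ is essentially contained in their work. In higher dimension, Tamam and Warren \cite{TW1} give rates for vectors satisfying a Diophantine condition.

\subsection{Orbit distribution on the plane and on the cone}
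A vector $\vv\in V$ has a direction $\xi_\vv\in\partial X$. Let $\nu_o$ be the Patterson probability measure, and let $d\bar\mu=2\varrho^{2\delta-1}d\varrho\,d\nu_o(\xi_\vv)$, where $\varrho=|\vv|$. On the plane we may and do take $f$ even. We call $f\in C_c(V)$ \emph{admissible} if $f\ge0$ and $\bar\mu(f)>0$.

After rescaling $f$, we may assume $|\vu|=1$. Let $w_\vu$ be the vector at $o$ pointing to $\xi_\vu$, and put $\tau_\vu(t)=\tau(g^tw_\vu)$. The expected main term is
$$\cM(f,T,\lambda)=c\,(T\lambda)^\delta\int_V\tau_\vu\Big(\log\frac{T}{\lambda\,(\vv\star\vu)}\Big)\frac{f(\vv)}{(\vv\star\vu)^\delta}\,d\bar\mu(\vv).$$
Here $c=\delta\lim_{R\to\infty} e^{-\delta R}\#\{\gamma:d(o,\gamma o)\le R\}$, which is $2/m^{ps}(T^1S)$ in the notation of \cite{MS}. The product $\vv\star\vu$ is defined in \S\ref{s:coord}. It equals $|\vv||\vu|$ for the $\ell^2$ norm on $2\times2$ matrices.

\begin{thm}\label{t:orbit}
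Let $\Gamma$ be geometrically finite and $\xi_\vu\in\Lambda$. Let $\lambda=\lambda(T)$ satisfy $T/\lambda\to\infty$ and $T\lambda\to\infty$. Then $N(f,T,\lambda)\sim\cM(f,T,\lambda)$ for all admissible $f$ if and only if
\begin{equation}\label{e:cond}
T\lambda\,\exp\big(-\Delta(g^{\log(T/\lambda)}w_\vu)\big)\longrightarrow\infty .
\end{equation}
If \eqref{e:cond} fails, there is an admissible $f$ such that $N(f,T,\lambda)=0$ for arbitrarily large $T$.
\end{thm}

For $\lambda=T^\alpha$, condition \eqref{e:cond} reads $\frac{1+\alpha}{1-\alpha}\,t-\Delta(g^tw_\vu)\to+\infty$. It holds for every $\xi_\vu\in\Lambda$ if $\alpha>0$, and exactly for the conical points if $\alpha=0$. For $\alpha<0$ it is a Diophantine condition, and the next theorem shows that it holds almost everywhere.

When the Bowen--Margulis measure is finite, we denote by $m$ its normalization to a probability. Put
$$\mathcal L(S)=\int_1^S\frac{N(f,T,T^\alpha)}{T^{(1+\alpha)\delta}}\,\frac{dT}T,\qquad I=c\int_V\frac{f(\vv)}{(\vv\star\vu)^\delta}\,d\bar\mu(\vv).$$

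\begin{thm}\label{t:ae}
Let $\Gamma$ be any nonelementary discrete group with finite Bowen--Margulis measure. For $\nu_o$-almost every $\xi_\vu$, all $\alpha\in(-1,1)$, all admissible $f$ and all $\theta>0$, we have for large $T$, with $\lambda=T^\alpha$,
\begin{equation}\label{e:sand}
e^{-\theta}\cM(f,e^{-\theta}T,\lambda)\le N(f,T,\lambda)\le e^{\theta}\cM(f,e^{\theta}T,\lambda).
\end{equation}
Moreover, $\mathcal L(S)/\log S\to I\int\tau\,dm\in(0,+\infty]$ as $S\to\infty$.
\end{thm}

This extends \cite[Thm.~1.6]{MS} to all $\alpha$, to all dimensions, and to infinitely generated groups. Even for $\alpha=0$, one cannot replace ``almost every'' by ``every conical''.

\begin{prop}\label{p:ex}
There are a discrete group $\Gamma<\SL(2,\R)$ with finite Bowen--Margulis measure and a vector $\vu$ with conical direction such that, for all admissible $f$ and all $\theta>0$,
$$\liminf_{T\to\infty}N(f,T,1)/\cM(f,e^{-\theta}T,1)=0 .$$
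\end{prop}

\subsection{Below the threshold}
Suppose that $\Gamma$ is geometrically finite with cusps, and let $k$ be their maximal rank, so that $\delta>k/2$. Then $\tau$ is integrable if and only if $\delta>2k/3$; see \cite[Thm.~1.7]{MS} for surfaces and the remark after its proof for higher dimension. Our last result covers the remaining values of $\delta$.

\begin{thm}\label{t:stable}
Assume $\delta\le 2k/3$, and let $\beta=(2\delta-k)/(k-\delta)\in(0,1]$. There is a constant $b=b(\Gamma,o)>0$ with the following property. Let $\alpha\in(-1,1)$, let $f$ be admissible, and let $\xi_\vu$ be random, with a law absolutely continuous with respect to $\nu_o$.
\begin{enumerate}
\item If $\delta<2k/3$, then
$$\frac{\mathcal L(S)}{I\,(\log S)^{1/\beta}}\longrightarrow b\,(1-\alpha)^{1/\beta-1}Z_\beta\quad\text{in law},$$
where $Z_\beta$ is the positive stable variable with $\E e^{-sZ_\beta}=e^{-s^\beta}$.
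\item If $\delta=2k/3$, then $\mathcal L(S)/(I\log S\log\log S)\to b$ in probability.
\end{enumerate}
\end{thm}

The proof goes through a Poisson law for deep cusp excursions. Related laws are known in finite volume \cite{DFL,JKS}. Stable laws for windings around cusps are due to Guivarc'h and Le Jan \cite{GL} and, for the Patterson--Sullivan measure on surfaces, to Enriquez, Franchi and Le Jan \cite{EFL}.

We give no error terms, and we do not describe the exceptional set of Theorem \ref{t:ae} for infinitely generated groups.

Section \ref{s:prel} contains the preliminaries. In Section \ref{s:equi} we derive equidistribution from non-divergence at a single intermediate scale, and prove Theorem \ref{t:horo}. Theorems \ref{t:orbit} and \ref{t:ae} and Proposition \ref{p:ex} are proved in Section \ref{s:plane}, and Theorem \ref{t:stable} in Section \ref{s:cusps}.

\section{Preliminaries}\label{s:prel}

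\subsection{Coordinates attached to a vector}\label{s:coord}
For $\vu\in V$, the \emph{$\vu$-coordinates} are upper half-space coordinates $(x,h)\in\R^{n-1}\times\R_+^*$ in which $\xi_\vu=\infty$ and the height of $g^{-1}o$ is $|g\vu|^{-2}$ for all $g\in G$. They are unique up to an isometry of $\R^{n-1}$, and they are $G$-equivariant. The $(\vu/\lambda)$-coordinates are the $\vu$-coordinates multiplied by $\lambda^2$. If $|\vu|=1$, we take $o=(0,1)$.

We write $\gamma^{-1}o=(x_\gamma,h_\gamma)$. For $z=(x,h)$ and $z'=(x',h')$,
\begin{equation}\label{e:dist}
2\cosh d(z,z')=\frac{|x-x'|^2+h^2+h'^2}{hh'}.
\end{equation}
If $h/(|x-x'|+h')$ is small, the segment $[z,z']$ leaves $z$ almost vertically upwards. Taking $z=\gamma^{-1}o$, we get
\begin{equation}\label{e:angle}
\angle_o(\gamma z',\gamma\xi_\vu)\to0\quad\text{when}\quad h_\gamma/(|x_\gamma-x'|+h')\to0 .
\end{equation}

By the Cartan decomposition, $\|g\|e^{-d(o,go)/2}$ has a limit $\omega(\zeta,\zeta')$ when $go\to\zeta\in\partial X$ and $g^{-1}o\to\zeta'\in\partial X$. The function $\omega$ is positive and continuous. We put $\vv\star\vu=|\vv||\vu|\,\omega(\xi_\vv,\xi_\vu)$. On the plane, this is the product used in \cite{MS}.

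\subsection{The Patterson--Sullivan construction}\label{s:PS}
From now on the Bowen--Margulis measure is finite, as it is for geometrically finite groups. We use the following facts from \cite{Ro2}. The conformal density $(\nu_z)$ of dimension $\delta$ with $\|\nu_o\|=1$ is unique, has no atoms, and has support $\Lambda$. The action of $\Gamma$ on $(\partial X,\nu_o)$ and the geodesic flow on $(\Gamma\backslash T^1X,m)$ are ergodic. Finally, by Roblin's theorem \cite[Thm.~4.1.1]{Ro2}, with $D$ denoting Dirac masses,
\begin{equation}\label{e:roblin}
\delta e^{-\delta R}\sum_{d(o,\gamma o)\le R}D_{\gamma^{-1}o}\otimes D_{\gamma o}\longrightarrow c\,\nu_o\otimes\nu_o\quad\text{weakly on }\overline X\times\overline X .
\end{equation}

In $\vu$-coordinates there is a Radon measure $\sigma_\vu$ on $\R^{n-1}$ such that, for all $z=(y,h)$,
\begin{equation}\label{e:sigma}
d\nu_z(x)=\Big(\frac h{|x-y|^2+h^2}\Big)^{\delta}d\sigma_\vu(x).
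\end{equation}
As measures on $\partial X$, we have $\sigma_{\gamma\vu}=\gamma_*\sigma_\vu$ and $\sigma_{\vu/\lambda}=\lambda^{2\delta}\sigma_\vu$. If $w$ is the upward vector at $(y,h)$, then $\mu(B(w,R))=h^{-\delta}\sigma_\vu(B(y,Rh))$. Thus, for $|\vu|=1$,
\begin{equation}\label{e:M}
\cM(f,T,\lambda)=c\lambda^{2\delta}\int_V\sigma_\vu\Big(B\Big(0,\frac T{\lambda\,(\vv\star\vu)}\Big)\Big)f(\vv)\,d\bar\mu(\vv).
\end{equation}
The lift of $m$ to $T^1X$ is the product of the measures $\mu$ by a $\Gamma$-invariant measure on the space of horospheres.

Any $F\in C_c(\Gamma\backslash T^1X)$ can be written $\sum_\gamma F_0\circ\gamma$ with $F_0\in C_c(T^1X)$. Let $f(\vv)$ be the Lebesgue integral of $F_0$ over the upward vectors at height $1$ in $\vv$-coordinates. Then $f\in C_c(V)$, and we normalize the Burger--Roblin measure by $m^{BR}(F)=c\bar\mu(f)$. In \cite{MS}, this measure is written $m/m^{ps}(T^1S)$.

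\subsection{Cusps}\label{s:cusp}
Let $\Gamma$ be geometrically finite \cite{Bo}. There is a $\Gamma$-invariant, locally finite family $\cH$ of horoballs centered at the parabolic points. They have disjoint closures, avoid $\Gamma o$, and form finitely many orbits. If $z\in H\in\cH$, then $\Delta(z)$ is at least the depth $d(z,\partial H)$. For $z$ at bounded distance from the convex hull of $\Lambda$, $\Delta(z)$ equals this depth up to $O(1)$, and $\Delta(z)=O(1)$ if $z$ is in no horoball.

We use the global measure formula \cite{SV,Sch} in the form of \cite[Prop.~5.1, Rem.~5.2]{MS}. If $\xi_\vu$ and $x$ are distinct points of $\Lambda$, then
\begin{equation}\label{e:shadow}
\sigma_\vu(B(x,s))\asymp s^\delta e^{(k'-\delta)\Delta(x,s)},
\end{equation}
where $k'<2\delta$ is the rank of the horoball containing $(x,s)$, and $k'=0$ if there is none. In particular $\sigma_\vu$ is doubling on $\Lambda$.

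For $H\in\cH$ of rank $k'$, the \emph{$H$-coordinates} are those in which $H=\{h>1\}$. We write $\sigma_H$ for the corresponding measure. The stabilizer $\Gamma_H$ preserves $\sigma_H$, and acts cocompactly by Euclidean isometries on a $k'$-plane $\Pi$. The set $\Lambda\setminus\{\infty\}$ and the horizontal projection of $\Gamma o$ lie at bounded distance from $\Pi$.

For $x,\zeta$ at bounded distance from $\Pi$ and $R\ge1$, the number of $p\in\Gamma_H$ with $|px-\zeta|\le R$ is a constant times $R^{k'}$, up to $O(R^{k'-1})$. Let $\Psi\ge0$ be a $\Gamma_H$-invariant function, with mean $\overline\Psi$ for $\sigma_H$ on a fundamental domain. Integrating the count over this domain gives, uniformly in $\Psi$ and $\zeta$,
\begin{equation}\label{e:per}
\int_{B(\zeta,R)}\Psi\,d\sigma_H=\overline\Psi\,\big(a_HR^{k'}+O(R^{k'-1})\big),\qquad a_H>0 .
\end{equation}

\begin{lem}\label{l:cusp}
Let $z=(y,h)\in H$, with $y$ at bounded distance from $\Pi$. Then $\|\nu_z\|\asymp h^{k'-\delta}$. Translate and dilate the coordinates so that $z=(0,1)$. As $h\to\infty$, the measure $h^{\delta-k'}\nu_z$ converges weakly on $\partial X$ to $(1+|x|^2)^{-\delta}$ times a Lebesgue measure on a $k'$-plane through $0$. The normalization of the latter depends only on $a_H$ and $k'$.
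\end{lem}

\begin{proof}
By periodicity, the dilated measures $h^{-k'}\sigma_H$ converge vaguely to this Lebesgue measure. Now use \eqref{e:sigma}. The tails are uniformly small by \eqref{e:per}, since $2\delta>k'$.
\end{proof}

\section{Equidistribution of horospheres}\label{s:equi}

\subsection{A counting criterion}
For $A\subset\R^{n-1}$, in $\vu$-coordinates, put
$$\cN_\vu(A,f)=\sum_{\gamma:\ x_\gamma\in A}f(\gamma\vu).$$

\begin{lem}\label{l:local}
Fix $D>0$, $f\in C_c(V)$ and a radial function $\varphi\in C_c(\R^{n-1})$. As $\rho\to\infty$, uniformly over $\vu\in V$ and $y$ with $\Delta(y,\rho)\le D$,
$$\sum_\gamma\varphi\Big(\frac{x_\gamma-y}\rho\Big)f(\gamma\vu)=c\bar\mu(f)\int\varphi\Big(\frac{x-y}\rho\Big)d\sigma_\vu(x)+o(\rho^\delta).$$
\end{lem}

\begin{proof}
By $\Gamma$-invariance we may assume $d(o,(y,\rho))\le D$. Write $\vu=\vu'/\sqrt\rho$, and use the $\vu'$-coordinates in which this point is $(0,1)$. These coordinate systems form a compact family, so we may assume that they converge. We must show that
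$$\rho^{-\delta}\sum_\gamma\varphi(x_\gamma)f(\gamma\vu'/\sqrt\rho)-c\bar\mu(f)\sigma_{\vu'}(\varphi)\to0.$$

Let $o=(x_o,h_o)$ and $p(x)=(|x-x_o|^2+h_o^2)/h_o$, so that $d\sigma_{\vu'}=p^\delta d\nu_o$. Put $s_\gamma=d(o,\gamma o)-\log\rho$. For a nonzero term, $x_\gamma$ is bounded and $h_\gamma\asymp1/\rho$. By \eqref{e:dist},
$$|\gamma\vu'/\sqrt\rho|^2=1/(\rho h_\gamma)=(1+o(1))\,e^{s_\gamma}/p(x_\gamma).$$
By \eqref{e:angle}, the direction of $\gamma\vu'$ is within $o(1)$ of $\gamma o$. So the summand is, up to $o(1)$, a fixed continuous compactly supported function of $(\gamma^{-1}o,\gamma o,s_\gamma)$.

By \eqref{e:roblin}, the sum of the Dirac masses at these triples, divided by $\rho^\delta$, converges vaguely to $c\,\nu_o\otimes\nu_o\otimes e^{\delta s}ds$. The substitution $\varrho^2=e^s/p(x)$ turns $e^{\delta s}ds$ into $p(x)^\delta\,2\varrho^{2\delta-1}d\varrho$. This gives the result.
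\end{proof}

\begin{lem}\label{l:sull}
{\rm(a)} If $\Delta(y,\rho)\le D$, then $\sigma_\vu(B(y,C_D\rho))\ge\rho^\delta/C_D$.

{\rm(b)} For $f\ge0$ in $C_c(V)$, we have $\cN_\vu(A,f)\le C_f\,\sigma_\vu(A')$, where $A'$ is the $C_f$-neighbourhood of $A$.

The constants do not depend on $\vu$.
\end{lem}

\begin{proof}
Since $\nu_o$ has no atoms, there is $C_0$ such that $\nu_o(B(0,C_0))\ge1/2$ in all coordinates with $o=(0,1)$. By equivariance and \eqref{e:sigma}, $\sigma_\vu(B(x_\gamma,C_0h_\gamma))\ge h_\gamma^\delta/2$ for all $\gamma$. This gives (a). If $f(\gamma\vu)\neq0$, then $h_\gamma\asymp1$, and these balls have bounded overlap by discreteness. This gives (b).
\end{proof}

Consider vectors $\vu_j$, and balls $B_j=B(x_j,R_j)$ in $\vu_j$-coordinates, of positive measure for $\sigma_j=\sigma_{\vu_j}$. We call this sequence \emph{non-divergent} if for each $\eta>0$ there are $D$ and $\rho_j\to\infty$, with $\rho_j/R_j\to0$, such that for large $j$
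\begin{equation}\label{e:nd}
\sigma_j\{x\in B_j:\Delta(x,\rho_j)>D\}\le\eta\,\sigma_j(B_j).
\end{equation}

\begin{prop}\label{p:crit}
For a non-divergent sequence, $f\ge0$ in $C_c(V)$ and $0<\theta<1$,
$$\limsup_j\frac{\cN_{\vu_j}(B(x_j,(1-\theta)R_j),f)}{\sigma_j(B_j)}\le c\bar\mu(f)\le\liminf_j\frac{\cN_{\vu_j}(B(x_j,(1+\theta)R_j),f)}{\sigma_j(B_j)}.$$
\end{prop}

\begin{proof}
Fix $\eta$, take $D$ and $\rho=\rho_j$ as in \eqref{e:nd}, and drop the index $j$ from $\rho$. Let $\varphi_0,\varphi_1\ge0$ be radial functions in $C_c(\R^{n-1})$ with integral $1$. Choose $\varphi_0$ supported in the unit ball and $\varphi_1$ positive on the closed ball of radius $C_{D+2}$. Put $\varphi=\varphi_0+\eta\varphi_1$. By Lemma \ref{l:sull}(a), if $\Delta(y,\rho)\le D+2$, the integral in Lemma \ref{l:local} is at least a fixed multiple of $\rho^\delta$. So the error term there is a relative error.

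For $R'\le R_j$, let $Y=\{y\in B(x_j,R'+\rho):\Delta(y,\rho)\le D+2\}$ and
$$\Phi(x)=\rho^{1-n}\int_Y\varphi\Big(\frac{x-y}\rho\Big)dy .$$
Then $\Phi\le1+\eta$, and $\Phi$ is supported in $B(x_j,R'+o(R_j))$. Also $\Phi(x)\ge1$ if $x\in B(x_j,R')$ and $\Delta(x,\rho)\le D+1$. Integrating Lemma \ref{l:local} over $Y$ gives
$$\sum_\gamma\Phi(x_\gamma)f(\gamma\vu_j)=(c\bar\mu(f)+o(1))\,\sigma_j(\Phi).$$

Take $R'=R_j$. Then $\sigma_j(\Phi)\ge(1-\eta)\sigma_j(B_j)$, so the lower limit is at least $c\bar\mu(f)(1-\eta)/(1+\eta)$.

Take $R'=(1-\theta)R_j$. Then $\sigma_j(\Phi)\le(1+\eta)\sigma_j(B_j)$. It remains to count the $x_\gamma$ in $A=\{x\in B(x_j,R'):\Delta(x,\rho)>D+1\}$. Since $\rho\to\infty$, the $C_f$-neighbourhood of $A$ lies in the set \eqref{e:nd}. By Lemma \ref{l:sull}(b), the upper limit is at most $c\bar\mu(f)(1+\eta)+C_f\eta$. Let $\eta\to0$.
\end{proof}

\subsection{Non-divergence for geometrically finite groups}
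In this subsection $\Gamma$ is geometrically finite, $\xi_{\vu_j}$ and $x_j$ belong to $\Lambda$, and $R_j\to\infty$. Put $z_j=(x_j,R_j)$. The first lemma is a uniform version of Schapira's non-divergence argument \cite{Sch}.

\begin{lem}\label{l:ndgf}
If $R_je^{-\Delta(z_j)}\to\infty$, the sequence $(B_j)$ is non-divergent.
\end{lem}

\begin{proof}
Take $\rho=(R_je^{-\Delta(z_j)})^{1/2}$. For large $j$ we have $\log(R_j/5\rho)>\Delta(z_j)$. Given $\varepsilon<1/2$, choose $D$ so large that every $x\in\Lambda$ with $\Delta(x,\rho)>D$ has $(x,\rho)$ at depth at least $2\log(1/\varepsilon)$ in some $H\in\cH$.

Consider such a point $x\in B_j$. The horoball $H$ is not centered at $\infty$, since $z_j$ would then have depth at least $\log(R_j/\rho)$. Let $p$ be its center and $d$ its Euclidean diameter, and put $r_H=\sqrt{d\rho}$. The depth of $(y,h)$ in $H$ is $\log\big(dh/(|y-p|^2+h^2)\big)$. Hence
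$$|x-p|\le\varepsilon r_H,\qquad \rho\le\varepsilon r_H,\qquad r_H\le\varepsilon d.$$
If $r_H>R_j$, then $|x_j-p|\le2r_H$, and $z_j$ has depth at least $\log(R_j/5\rho)$, which is impossible. So $r_H\le R_j$.

We have $B(p,r_H/2)\times\{\rho\}\subset H$. The balls $B(p,r_H/2)$ obtained in this way are therefore disjoint, and they lie in $B(x_j,2R_j)$. By \eqref{e:shadow}, $\sigma_j(B(p,s))\asymp s^{2\delta-k'}d^{k'-\delta}$ for $s\le d$, where $k'\le k$ is the rank of $H$. Thus
$$\sigma_j(B(p,\varepsilon r_H))\ll\varepsilon^{2\delta-k}\sigma_j(B(p,r_H/2)).$$
Summing over $H$ and using doubling, we bound the left side of \eqref{e:nd} by $O(\varepsilon^{2\delta-k})\sigma_j(B_j)$.
\end{proof}

\begin{lem}\label{l:escape}
Suppose that $R_je^{-\Delta(z_j)}$ is bounded. Let $Q\subset V$ be compact and $K>0$. There is a finite set $E\subset\partial X$ such that the directions of the vectors $\gamma\vu_j\in Q$ with $|x_\gamma-x_j|\le KR_j$ converge uniformly to $E$.
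\end{lem}

\begin{proof}
The point $z_j$ lies in a horoball $H_j$ at depth at least $\log R_j-O(1)$. For the elements $\gamma$ considered, \eqref{e:dist} gives $d(\gamma^{-1}o,z_j)\le\log R_j+O(1)$. Since $\gamma^{-1}o\notin H_j$, we get $d(o,\gamma H_j)=O(1)$. So $\gamma H_j$ belongs to a fixed finite set of horoballs. Let $E$ be the set of their centers. The points $\gamma z_j$ have depth tending to infinity in these horoballs, so they converge to $E$. By \eqref{e:angle}, so do the points $\gamma\xi_{\vu_j}$.
\end{proof}

\begin{lem}\label{l:ann}
As $\theta\to0$, $\mu(B(w,e^\theta))/\mu(B(w,e^{-\theta}))\to1$ uniformly in $w\in\Omega$.
\end{lem}

\begin{proof}
Take $w_j\in\Omega$, and coordinates in which $w_j$ is the upward vector at $z=(0,1)$. By \eqref{e:sigma}, it suffices to show that every weak limit of $\nu_z/\|\nu_z\|$ charges $\{|x|<1\}$ and vanishes on $\{|x|=1\}$.

If $w_j$ converges modulo $\Gamma$ to $w\in\Omega$, the first property holds because $0\in\Lambda$. The second holds because $\mu(\partial B(w,1))=0$ for $w\in\Omega$ (\cite[\S3.1]{Ro1}; see the proof of \cite[Thm.~3.2]{MS}). If $w_j$ goes into a cusp, Lemma \ref{l:cusp} shows that the limit is equivalent to the volume on a sphere of positive dimension through the two endpoints $0$ and $\infty$. Both properties follow.
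\end{proof}

\subsection{Proof of Theorem \ref{t:horo}}
Choose $\vu_j$ so that $w_j$ is the upward vector at $(x_j,1)$. The denominator in the theorem is $\sigma_j(B_j)$. Let $F=\sum F_0\circ\gamma$ with $F_0\ge0$, and let $f$ be as in \S\ref{s:PS}. On the horosphere of $w_j$, the function $F_0\circ\gamma$ has integral $f(\gamma\vu_j)$ and is supported within a bounded distance $C$ of $x_\gamma$. Hence
$$\cN_{\vu_j}(B(x_j,R_j-C),f)\le\int_{B(w_j,R_j)}F\,d\mathrm{Leb}\le\cN_{\vu_j}(B(x_j,R_j+C),f).$$

If the condition of the theorem holds, it also holds for the radii $e^{\pm\theta}R_j$. Lemma \ref{l:ndgf}, Proposition \ref{p:crit} and Lemma \ref{l:ann} then give the convergence.

If it fails, apply Lemma \ref{l:escape} along a subsequence, with $Q$ the support of $f$ for some $F_0$ with $\bar\mu(f)>0$. Multiply $F_0$ by a continuous function of the forward endpoint which vanishes near $E$. Since $\nu_o$ has no atoms, we can keep $m^{BR}(F)>0$. The integrals then vanish along the subsequence for large $j$. \qed

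\subsection{Almost sure non-divergence}
We now assume only that the Bowen--Margulis measure is finite. We need a maximal inequality of the type proved by Lindenstrauss and Rudolph \cite[Appendix]{Li}, and we include a proof.

\begin{lem}\label{l:max}
For every Borel set $E\subset\Gamma\backslash T^1X$ and every $\eta>0$,
$$m\Big\{w:\ \sup_R\frac{\mu(E\cap B(w,R))}{\mu(B(w,R))}>\eta\Big\}\le\frac{C_n}\eta\,m(E).$$
\end{lem}

\begin{proof}
It is enough to bound $m(A)$, where $A$ is defined in the same way with $R\le R_0$. We lift $A$ and $E$ to $T^1X$. On each horosphere, draw a grid of cubes of side $4nR_0$, with uniformly random position and orientation. Let $Q(w)$ be the cube containing $w$. Let $Q^\circ$ be the set of points of $Q$ at distance more than $R_0$ from $\partial Q$. A given point $w$ lies in $Q(w)^\circ$ with probability at least $1/2$.

By Besicovitch's covering theorem, $\mu(A\cap Q^\circ)\le C\mu(E\cap Q)/\eta$ for each cube. For $w,w'$ on the same horosphere, put
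$$K_1(w,w')=\E\,\frac{1_{A\cap Q(w)^\circ}(w')}{\mu(Q(w))},\qquad K_2(w,w')=\E\,\frac{1_{E\cap Q(w)}(w')}{\mu(Q(w))}.$$
Then $\int K_1\,d\mu(w')\le(C/\eta)\int K_2\,d\mu(w')$. These kernels are $\Gamma$-invariant, so the product structure of $m$ gives
$$\iint K_i\,d\mu(w')\,dm(w)=\iint K_i\,d\mu(w)\,dm(w').$$
Finally, $\int K_1\,d\mu(w)\ge\frac12 1_A(w')$ and $\int K_2\,d\mu(w)\le1_E(w')$ for almost every $w'$.
\end{proof}

\begin{lem}\label{l:ndae}
For $m$-almost every $w$, the following holds for all rational $\theta,\eta\in(0,1/2)$. There is $D$ such that, for every large $t$, some $s\in[(1-2\theta)t,(1-\theta)t]$ satisfies
$$\mu\{w'\in B(w,e^t):\Delta(g^sw')>D\}\le2\eta\,\mu(B(w,e^t)).$$
\end{lem}

\begin{proof}
Choose $D$ with $m\{\Delta>D\}<\eta$. Let $E_J$ be the set of $w'$ such that, for some $t\ge J$, the proportion of $s\in[(1-2\theta)t,(1-\theta)t]$ with $\Delta(g^sw')>D$ exceeds $\eta$. By Birkhoff's theorem, $m(E_J)\to0$. By Lemma \ref{l:max}, for almost every $w$ there is $J$ such that $E_J$ has relative measure at most $\eta$ in every ball $B(w,R)$. For $t\ge J$, Fubini's theorem shows that the required inequality holds on average over $s$.
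\end{proof}

\section{From the plane to the space of horospheres}\label{s:plane}

In this section $|\vu|=1$, $\xi_\vu\in\Lambda$, and we use $\vu$-coordinates. We put $r=T/\lambda$, and assume that $r\to\infty$ and $T\lambda\to\infty$. All statements may be read along a sequence of values of $T$.

\subsection{Norm balls and horospherical balls}
The next lemma is the form we need of Ledrappier's duality \cite{L,MW}.

\begin{lem}\label{l:norm}
Let $Q\subset V$ be compact and $\theta>0$. For large $T$, every $\gamma$ with $\vv=\gamma\vu/\lambda\in Q$ satisfies
$$|x_\gamma|\le\frac{e^{-\theta}r}{\vv\star\vu}\ \Longrightarrow\ \|\gamma\|\le T\ \Longrightarrow\ |x_\gamma|\le\frac{e^{\theta}r}{\vv\star\vu}.$$
\end{lem}

\begin{proof}
We have $h_\gamma=(\lambda|\vv|)^{-2}$. If $|x_\gamma|\le\varepsilon r$, then \eqref{e:dist} gives $\|\gamma\|\ll\varepsilon T+\lambda+1/\lambda$. For a small fixed $\varepsilon$, all three inequalities then hold.

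If $|x_\gamma|>\varepsilon r$, then $|x_\gamma|/(1+h_\gamma)\to\infty$. So $\gamma^{-1}o\to\xi_\vu$, and $\gamma o$ is within $o(1)$ of $\xi_\vv$ by \eqref{e:angle}. Therefore
$$\|\gamma\|\sim\omega(\xi_\vv,\xi_\vu)\,|x_\gamma|/\sqrt{h_\gamma}=\lambda\,(\vv\star\vu)\,|x_\gamma|.\qedhere$$
\end{proof}

\begin{prop}\label{p:sand}
Fix $x_0\in\R^{n-1}$. Suppose that for each $a>0$ the balls $B(x_0,ar)$, viewed in $(\vu/\lambda)$-coordinates, where their radius is $aT\lambda$, are non-divergent. Then \eqref{e:sand} holds for all admissible $f$, all $\theta>0$ and all large $T$.
\end{prop}

\begin{proof}
Write $f$ as a finite sum of functions $f_i\ge0$, with $b_i\le\vv\star\vu\le e^\theta b_i$ on the support of $f_i$. If $\bar\mu(f_i)=0$, then $f_i$ vanishes on the cone over $\Lambda$ and contributes to neither side.

Otherwise, by Lemma \ref{l:norm}, the sum $N(f_i,T,\lambda)$ only involves $\gamma$ with $x_\gamma\in B(x_0,e^{2\theta}r/b_i)$. Proposition \ref{p:crit} and \eqref{e:M} give, for large $T$,
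$$N(f_i,T,\lambda)\le e^\theta c\bar\mu(f_i)\lambda^{2\delta}\sigma_\vu\big(B(x_0,e^{3\theta}r/b_i)\big)\le e^\theta\cM(f_i,e^{5\theta}T,\lambda).$$
The lower bound follows in the same way from the other halves of Lemma \ref{l:norm} and Proposition \ref{p:crit}. Sum over $i$, and rename $\theta$.
\end{proof}

\subsection{Proof of Theorem \ref{t:orbit}}
Fix $x_0\in\Lambda\setminus\{\infty\}$. For each $a$, we have $\Delta(x_0,ar)=\Delta(0,r)+O(1)$. If \eqref{e:cond} holds, Lemma \ref{l:ndgf} and Proposition \ref{p:sand} give \eqref{e:sand}. A change of variables in \eqref{e:M} gives
$$\cM(f,e^\theta T,\lambda)=e^{2\delta\theta}\cM(f(e^\theta\,\cdot),T,\lambda).$$
By doubling, $\sigma_\vu(B(0,r/(\vv\star\vu)))\asymp\sigma_\vu(B(0,r))$ for $\vv$ in a compact set. As $f$ is uniformly continuous, $\cM(f,e^{\pm\theta}T,\lambda)/\cM(f,T,\lambda)$ tends to $1$ as $\theta\to0$, uniformly for large $T$. Hence $N\sim\cM$.

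If \eqref{e:cond} fails, its left side is bounded along a sequence $T_j\to\infty$. Let $Q=\{1\le|\vv|\le2\}$. By Lemma \ref{l:norm}, we may apply Lemma \ref{l:escape} to $\vu_j=\vu/\lambda(T_j)$. Choose an admissible $f$ supported in $Q$ which vanishes near the directions in $E$. Then $N(f,T_j,\lambda(T_j))=0$ for large $j$, whereas $\cM>0$. \qed

\subsection{Proof of Theorem \ref{t:ae}}
By the product structure of $m$, for $\nu_o$-almost every $\xi_\vu$ there is a vector $w$ pointing to $\xi_\vu$ which satisfies Lemma \ref{l:ndae}, and Birkhoff's theorem for the nonnegative function $\tau$. Let $(x_0,h_0)$ be its base point.

Given $\alpha$, choose a rational $\theta_0\in(0,1/2)$ with $(1-2\theta_0)(1-\alpha)+2\alpha>0$. For the ball $B(x_0,ar)$, Lemma \ref{l:ndae} provides a scale $\rho$ with $r^{1-2\theta_0}\ll\rho\ll r^{1-\theta_0}$. Then $\rho/r\to0$ and $\rho\lambda^2\to\infty$. So Proposition \ref{p:sand} applies and gives \eqref{e:sand}.

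Put $W(t)=W_{\xi_\vu}(t)=\int_0^t\tau_\vu(s)\,ds$. We write $Z(t)\approx W(t)$ if, for some constant $C$,
$$(1-o(1))\,W(t-C)\le Z(t)\le(1+o(1))\,W(t+C).$$
Comparing balls centered at $x_0$ and at $0$, we have for each $\theta>0$ and all large $s$
\begin{equation}\label{e:shift}
e^{-\delta\theta}\tau_\vu(s+\log h_0-\theta)\le\tau(g^sw)\le e^{\delta\theta}\tau_\vu(s+\log h_0+\theta).
\end{equation}
It follows that $W(t)/t\to\int\tau\,dm>0$. Now integrate \eqref{e:sand} against $T^{-(1+\alpha)\delta}dT/T$, and let $\theta\to0$. We obtain
\begin{equation}\label{e:LW}
(1-\alpha)\,\mathcal L(e^{t/(1-\alpha)})/I\approx W(t),
\end{equation}
with a constant $C$ that does not depend on $\vu$. This proves the last assertion. \qed

\subsection{Proof of Proposition \ref{p:ex}}
\emph{The group.} For $j\ge1$, let $U_j\subset\mathbb H^2$ be a half-plane at distance $D_j=Kj$ from $o$, whose closest point $z_j$ is seen from $o$ at angle $2^{-j}$. For large $K$ and $i\ne j$,
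$$d(U_i,U_j)\ge D_i+D_j-2\min(i,j)\log2-O(1)\ge D_j+D_i/2.$$
Let $P_j$ be the complementary half-plane. Take a half-plane model in which $P_j$ is the half-disc with diameter $[1,e^{1/2j}]$ and $z_j$ is its top. Let $e_j$ be the map $z\mapsto e^{1/j}z$ in this model. The translates $e_j^lP_j$ are disjoint. The distance $\ell_j(l)=d(P_j,e_j^lP_j)$ satisfies, for $l\neq0$,
$$\ell_j(l)\ge(|l|-1)/j,\qquad \ell_j(l)\ge2\log\min(|l|,j)-O(1).$$
Also $d(z_j,e_j^lz_j)\le2\log|l|+O(1)$ for $1\le|l|\le j$.

By ping-pong, the $e_j$ freely generate a discrete group. Let $\Gamma$ be its preimage in $\SL(2,\R)$. For a reduced word $\gamma=e_{j_1}^{l_1}\cdots e_{j_p}^{l_p}$, put $|\gamma|_*=\sum_i(D_{j_i}+\ell_{j_i}(l_i))$. Adding the distances between the nested half-planes which contain $\gamma o$ gives
\begin{equation}\label{e:word}
d(o,\gamma o)\ge|\gamma|_*,\qquad d(U_j,\gamma o)\ge D_j+|\gamma|_*/2\quad\text{if }j\ne j_1 .
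\end{equation}
So the subgroup $\langle e_j:j\ge J\rangle$ has critical exponent at most $s$ whenever $\sum_{j\ge J}2(1+j/s)e^{-sKj}<1$. In particular $\delta\le1/4$ for large $K$, and the exponent of this subgroup tends to $0$ as $J\to\infty$.

For large $J$, our group is therefore the Schottky product of the convex-cocompact group $\langle e_1,\dots,e_{J-1}\rangle$ and a group of smaller exponent. A divergent subgroup with smaller limit set has smaller exponent \cite{DOP}, so $\delta$ exceeds the exponents of both factors. By a theorem of Peign\'e \cite{Pe}, a Schottky product with this property has finite Bowen--Margulis measure.

\emph{The vector.} Let $\gamma_1=e_1$ and $\gamma_{i+1}=\gamma_ie_{j_i}e_1$, where $j_i\ge2$ is chosen as follows. Consider the pairs $(l,\gamma')$ with
\begin{equation}\label{e:pairs}
\ell_j(l)+|\gamma'|_*/2\le d(o,\gamma_io)+i .
\end{equation}
Their number stays bounded as $j\to\infty$. Choose $j=j_i>i$ so that it is at most $j^{1/4}$. Let $\xi_\vu=\lim\gamma_io$.

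The half-plane $U_1$ is visually separated from all the others. So the ray $[o,\xi_\vu)$ passes within bounded distance of each $\gamma_io$, and $\xi_\vu$ is conical. The ray also passes within bounded distance of $\gamma_iz_j$, where $j=j_i$, at a time $t_i=d(o,\gamma_io)+D_j+O(1)$. Take $T=K'e^{t_i}$, with $K'=K'(f,\theta)$ large.

If $\gamma$ contributes to $N(f,T,1)$, then $d(\gamma^{-1}o,(0,T))\le\log T+O(1)$ by Lemma \ref{l:norm} and \eqref{e:dist}. Write $\gamma_i^{-1}\gamma^{-1}=\pm e_j^l\gamma'$, where $\gamma'$ does not begin with a power of $e_j$. By \eqref{e:word},
$$\ell_j(l)+D_j+|\gamma'|_*/2\le d(z_j,e_j^l\gamma'o)\le d(o,\gamma_io)+D_j+O(1).$$
For large $i$ this implies \eqref{e:pairs}. Hence $N(f,T,1)\ll j^{1/4}$.

Now consider the disjoint arcs at infinity of the half-planes $\gamma_ie_j^{-l}P_j$, for $1\le l\le j$. The $\nu_o$-measure of the arc of $P_j$ is bounded below. So the $l$-th arc has $\nu_{\gamma_iz_j}$-measure $\gg e^{-\delta D_j}l^{-2\delta}$. Seen from $\gamma_iz_j$, these arcs stay at a distance bounded below from $\xi_\vu$, which lies in the arc of $\gamma_ie_jP_j$. They are therefore contained in $B(0,Ce^{t_i})$. By \eqref{e:sigma} and \eqref{e:M},
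$$\cM(f,e^{-\theta}T,1)\gg\sigma_\vu(B(0,Ce^{t_i}))\gg e^{\delta(t_i-D_j)}j^{1-2\delta}\gg j^{1/2}.$$
The ratio $N/\cM$ tends to $0$ along this sequence. \qed

\section{Geometrically finite groups below the threshold}\label{s:cusps}

By \eqref{e:LW}, Theorem \ref{t:stable} is a statement about $W(t)$, which depends only on $\xi=\xi_\vu$ and on the conformal density. By Selberg's lemma, we may replace $\Gamma$ by a torsion-free subgroup of finite index. Put
$$\kappa=2\delta-k,\qquad q=k-\delta\ge\kappa,\qquad \rho=t^{1/\kappa}.$$
Then $\beta=\kappa/q$ and $\rho^q=t^{1/\beta}$.

Let $\cH_k$ be the set of horoballs of rank $k$. Pushing such a horoball a distance $s$ into its cusp multiplies $a_H$ by $e^{qs}$. So we may assume that $a_H=a$ is the same for all $H\in\cH_k$. Until \S\ref{s:end}, $\xi$ has law $\nu_o$.

\subsection{Excursions}
Let $H_0$ be either the point $o$ or a horoball of $\cH$, and put $\sigma_o=\nu_o$. For $H\ne H_0$ in $\cH$, let $\zeta$ be the horizontal $H$-coordinate of $o$, or of the center of $H_0$. Put $R_{H_0,H}(\xi)=|\xi-\zeta|$, in $H$-coordinates, and $R_H=R_{o,H}$. Conformality gives
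\begin{equation}\label{e:conf}
d\sigma_{H_0}=e^{-\delta d(H_0,H)}\big(R_{H_0,H}^2+\epsilon\big)^{-\delta}d\sigma_H,
\end{equation}
where $\epsilon=e^{-2d(o,H)}$ if $H_0=o$, and $\epsilon=0$ otherwise.

Let $|\sigma_{H_0}|$ be the mass of $\sigma_{H_0}$ modulo the stabilizer $\Gamma_{H_0}$. Let $\E_{H_0}$ be the mean for this quotient measure, so that $\E_o=\E$. By \cite[Thm.~1]{PP}, the number of common perpendiculars of length at most $t$ between the images of $H_0$ and $H$ is equivalent to $|\sigma_{H_0}||\sigma_H|e^{\delta t}$ times a constant depending only on $\Gamma$ and $o$. Summation by parts gives
\begin{equation}\label{e:PP}
\sum_{\substack{H\in\Gamma_{H_0}\backslash\cH_k\\0<d(H_0,H)\le t}}e^{-\delta d(H_0,H)}\sim c'\,|\sigma_{H_0}|\,t,
\end{equation}
with $c'>0$ independent of $H_0$. The analogous sum over $\cH$ is $O(t)$. With \eqref{e:per} and \eqref{e:conf}, we get for $R\ge1$
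\begin{equation}\label{e:tail}
\E\,\#\{H\in\cH:\ d(o,H)\le t,\ R_H\ge R\}\ll tR^{-\kappa}.
\end{equation}

In $H$-coordinates, the ray $[o,\xi)$ is an arc of a vertical circle. If it meets $H$, then $R_H\ge1$. If $R_H$ is large, it enters $H$ at time $d(o,H)+O(1)$, reaches height $R_H/2+O(1)$, and spends time $2\log R_H+O(1)$ in $H$. Let $Y_H$ be the integral of $\tau_\vu$ over the time spent in $H$.

\begin{lem}\label{l:Y}
Outside the horoballs, $\tau_\vu$ is bounded. There is $q'<q$ such that $Y_H\ll R_H^{q'}$ for $H\notin\cH_k$. For $H\in\cH_k$, we have $Y_H\ll R_H^q$, and $Y_H\sim b_0R_H^q$ uniformly as $R_H\to\infty$, for a constant $b_0>0$.
\end{lem}

\begin{proof}
In coordinates where $w$ is the upward vector at $z=(0,1)$,
$$\tau(w)=\int_{|x|\le1}(1+|x|^2)^\delta\,d\nu_z\le2^\delta\|\nu_z\|.$$
This gives the first assertion. By Lemma \ref{l:cusp}, $\tau_\vu\ll h^{k'-\delta}$ at height $h$ in a horoball of rank $k'$. At time $s$ from the top of the excursion, $h\asymp R_He^{-|s|}$. The upper bounds on $Y_H$ follow.

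Let $H\in\cH_k$, and dilate the $H$-coordinates by $1/R_H$. Up to a Euclidean isometry, the geodesic converges to a half-circle of diameter $1$ with endpoints in the limiting $k$-plane. By Lemma \ref{l:cusp}, at time $s$ from the top, $R_H^{-q}\tau_\vu$ has a positive limit depending only on $s$. Indeed, the sphere bounding the domain of integration is null for the limit measure, as in Lemma \ref{l:ann}. Since $R_H^{-q}\tau_\vu\ll e^{-q|s|}$, dominated convergence concludes the proof.
\end{proof}

\begin{lem}\label{l:chain}
There is $R_0$ such that the following holds whenever $R_H\ge R_0$ and $H'\ne H$.
\begin{enumerate}
\item If the ray meets $H'$ after $H$, then $|R_{H'}-R_{H,H'}|\le2$.
\item If $R_{H,H'}\ge R_0$, the ray meets $H'$ after $H$, and
$$d(o,H')=d(o,H)+2\log R_H+d(H,H')+O(1).$$
\end{enumerate}
\end{lem}

\begin{proof}
(1) Use $H'$-coordinates. Before entering $H'$, the ray rises along a circle of radius at least $1$ and stays below height $1$. So it moves horizontally by at most $1$. During this time it meets $H$, a Euclidean ball of diameter at most $1$.

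(2) Use $H$-coordinates. Then $H'$ is a ball of diameter $d=e^{-d(H,H')}$, and its point of tangency is at distance $d/R_{H,H'}$ from $\xi$. On its way down, the ray is at horizontal distance $O(h^2/R_H)$ from $\xi$ at height $h$. So it lies in $H'$ at height $d/2$. It thus enters $H'$ a time $d(H,H')+O(1)$ after leaving $H$. The formula follows, since $R_{H'}$ is large by (1).
\end{proof}

\subsection{A Poisson law}
Put $A=c'ka$.

\begin{prop}\label{p:poisson}
As $t\to\infty$, the point process $\{(d(o,H)/t,\,R_H/\rho):H\in\cH_k\}$ converges in law, on $[0,\infty)\times(0,\infty)$, to the Poisson process of intensity $\pi=A\,ds\,R^{-\kappa-1}dR$.
\end{prop}

\begin{proof}
Let $\varphi\ge0$ be continuous with compact support in $[0,\infty)\times(0,\infty)$. Let $\Psi_t(H,\xi)\ge0$ be $\Gamma$-invariant, and assume that $\E_H\Psi_t(H,\cdot)\to\psi$ for all $H\in\cH_k$. We claim that, for every $H_0$,
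\begin{equation}\label{e:step}
\E_{H_0}\sum_{H\in\cH_k\setminus\{H_0\}}\varphi\Big(\frac{d(H_0,H)}t,\frac{R_{H_0,H}}\rho\Big)\Psi_t(H,\xi)\longrightarrow\psi\,\pi(\varphi).
\end{equation}
Unfold the left side into $|\sigma_{H_0}|^{-1}$ times a sum, over $H$ modulo $\Gamma_{H_0}$, of integrals over the whole boundary. By \eqref{e:conf} and \eqref{e:per}, the integral for $H$ is
$$e^{-\delta d(H_0,H)}\rho^{-\kappa}\Big(\psi\,ka\int_0^\infty\varphi\Big(\frac{d(H_0,H)}t,R\Big)R^{-\kappa-1}dR+o(1)\Big).$$
The error is uniform because $\cH_k$ has finitely many orbits. Since $\rho^\kappa=t$, the claim follows from \eqref{e:PP}.

Apply \eqref{e:step} inductively, starting from the last horoball. Summing over chains $H_0=o,H_1,\dots,H_j$, with $H_i\in\cH_k$ and $H_i\ne H_{i-1}$, we get
$$\E\sum_{\text{chains}}\ \prod_{i=1}^j\varphi_i\Big(\frac{d(H_{i-1},H_i)}t,\frac{R_{H_{i-1},H_i}}\rho\Big)\longrightarrow\prod_{i=1}^j\pi(\varphi_i).$$
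By Lemma \ref{l:chain}, the chains with all $R_{H_{i-1},H_i}\asymp\rho$ are exactly the $j$-tuples of horoballs with all $R_{H_i}\asymp\rho$, listed in the order in which the ray meets them. Moreover $R_{H_i}=R_{H_{i-1},H_i}+O(1)$, and $d(o,H_i)$ is the sum of the first $i$ gaps $d(H_{l-1},H_l)$, up to $O(\log t)$.

After symmetrization, the $j$-th factorial moment measure of our process therefore converges vaguely to $\pi^{\otimes j}$. The method of moments gives the result.
\end{proof}

\subsection{The case $\delta<2k/3$}
Here $q>\kappa$. By \eqref{e:tail}, for $p\ge0$ and $R_*\ge2$,
\begin{equation}\label{e:trunc}
\E\sum_{d(o,H)\le t,\ 1\le R_H\le R_*}R_H^{p}\ll t\int_1^{R_*}R^{p-\kappa-1}dR .
\end{equation}
Let $K$ be large. With probability $1-O(K^{-\kappa})$, all horoballs with $d(o,H)\le t$ have $R_H\le K\rho$. On this event, by Lemma \ref{l:Y} and \eqref{e:trunc}, the contributions to $W(t)$ are as follows.
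\begin{itemize}
\item The time spent outside the horoballs contributes $O(t)=o(\rho^q)$.
\item The horoballs of lower rank contribute $o(\rho^q)$ in mean.
\item The horoballs of rank $k$ with $R_H\le\rho/K$ contribute $O(K^{\kappa-q}\rho^q)$ in mean.
\end{itemize}
The remaining excursions last $O(\log t)$. By Proposition \ref{p:poisson}, with probability tending to $1$, none of them is in progress at time $t$.

Let $t\to\infty$ and then $K\to\infty$. We find that $W(t)/\rho^q$ converges in law to $b_0\sum R^q$, where the sum is over the points $(s,R)$ of the Poisson process with $s\le1$. The Laplace transform of this variable is
$$y\mapsto\exp\Big(-A\int_0^\infty(1-e^{-yb_0R^q})R^{-\kappa-1}dR\Big)=\exp(-(by)^\beta)$$
for some $b>0$. Hence $W(t)/t^{1/\beta}\to bZ_\beta$ in law.

\subsection{The case $\delta=2k/3$}
Here $q=\kappa$. Let $L=\log t$ and $L'=\rho L^{1/2\kappa}$. For a fixed $s>0$, put
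$$\Sigma=\sum R_H^\kappa,\quad\text{over }H\in\cH_k\text{ with }d(o,H)\le st\text{ and }L\le R_H\le L' .$$
We have $\kappa-2\delta=-k$ and $\log(L'/L)\sim\log\rho$. The computation leading to \eqref{e:step} now gives
\begin{equation}\label{e:step2}
\E_{H_0}\sum R_{H_0,H}^\kappa\,\Psi(H,\xi)=(1+o(1))\frac{ka\log\rho}{|\sigma_{H_0}|}\sum e^{-\delta d(H_0,H)}\,\E_H\Psi(H,\cdot).
\end{equation}
On the left, $H\in\cH_k$ has $R_{H_0,H}\in[L,L']$. On the right, $H$ is taken modulo $\Gamma_{H_0}$. The same restriction on $d(H_0,H)$ may be imposed on both sides, and the formula is unchanged if $L$ and $L'$ are moved by $2$. With \eqref{e:PP}, we get $\E\Sigma\sim Ast\log\rho$.

In $\E\Sigma^2$, the diagonal terms contribute $O(tL'^\kappa)=O(t^2L^{1/2})$ by \eqref{e:trunc}. By Lemma \ref{l:chain}, two distinct horoballs in $\Sigma$ form a chain with
$$d(o,H_1)+d(H_1,H_2)\le st+O(1),\qquad |R_{H_2}-R_{H_1,H_2}|\le2.$$
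Apply \eqref{e:step2} and \eqref{e:PP} twice. The off-diagonal terms contribute at most
$$(2+o(1))\,(A\log\rho)^2\,(st)^2/2=(1+o(1))(\E\Sigma)^2.$$
By Chebyshev's inequality, $\Sigma/(t\log t)\to As/\kappa$ in probability.

By \eqref{e:tail}, with probability $1-O(L^{-1/2})$ no horoball with $d(o,H)\le t$ has $R_H>L'$. By \eqref{e:trunc}, those with $R_H<L$ contribute $O(t\log L)$ to $W(t)$ in mean, and those of lower rank contribute $O(t)$. So, in probability and up to $o(t\log t)$, $W(t)$ is at most $b_0\Sigma$ for $s=1$ and at least $b_0\Sigma$ for each $s<1$. Hence $W(t)/(t\log t)\to b=b_0A/\kappa$ in probability.

\subsection{End of the proof of Theorem \ref{t:stable}}\label{s:end}
Let $b_t$ be $t^{1/\beta}$ in the first case and $t\log t$ in the second. For each $C$, the variables $W(t-C)/b_t\le W(t+C)/b_t$ have the same limit law. Their difference therefore tends to $0$ in probability. Consequently,
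\begin{equation}\label{e:close}
Z(t)\approx W(t)\text{ almost surely}\quad\Longrightarrow\quad (Z(t)-W(t))/b_t\to0\text{ in probability}.
\end{equation}

We pass to absolutely continuous laws by the usual ergodicity argument. Inequality \eqref{e:shift} holds for any upward vector. Applied to the one based at $\gamma^{-1}o$, it gives $W_{\gamma\xi}(t)\approx W_\xi(t)$. Let $\phi$ be bounded and uniformly continuous on $\R$. By \eqref{e:close}, every weak-$*$ limit point of $\phi(W(t)/b_t)$ in $L^\infty(\nu_o)$ is $\Gamma$-invariant. By ergodicity it is constant, and so it equals the mean of $\phi$ for the limit law.

Thus $W(t)/b_t$ has the same limit law for every probability measure absolutely continuous with respect to $\nu_o$. The theorem follows from \eqref{e:LW} and \eqref{e:close}, with $t=(1-\alpha)\log S$. \qed

\end{document}
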